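\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\supp}{supp}

\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\duality}[1]{\left<{#1}\right>}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\ball}[1]{B_{{#1}}}
\newcommand{\lipfree}[1]{\mathcal{F}({#1})}
\newcommand{\lipnorm}[1]{\norm{#1}_L}
\newcommand{\mol}[1]{u_{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{question}{Question}

\begin{document}

\title[Localization and extreme points]{Localization and extreme points in Lipschitz-free spaces}
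\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aliaga and Perneck\'a showed that, over a complete metric space, the finitely supported extreme points of the Lipschitz-free unit ball are the molecules $(\delta(p)-\delta(q))/d(p,q)$ for which no third point lies metrically between $p$ and $q$. We give a short proof that starts from the definitions and combines Cantor's intersection theorem with a max--min formula. It needs no representation by measures or by series of molecules, and no theory of ideals in Lipschitz algebras. The same argument shows that these molecules are exposed, and that intersections of free spaces over closed subsets are free spaces.
\end{abstract}

\subjclass[2020]{Primary 46B20; Secondary 54E50}

\keywords{Lipschitz-free space, extreme point, exposed point, support}

\maketitle

\section{Introduction}

Let $(M,d)$ be a metric space with a base point $0$ and at least one other point. The real Lipschitz functions $f$ on $M$ with $f(0)=0$ form a Banach space $\Lip_0(M)$, whose norm $\lipnorm{f}$ is the least Lipschitz constant of $f$. Writing $\delta(x)$ for evaluation at $x\in M$, the \emph{Lipschitz-free space} over $M$ is the subspace $\lipfree{M}=\cl{\lspan}\,\delta(M)$ of $\Lip_0(M)^*$. Its dual is $\Lip_0(M)$; see \cite{Weaver} for the general theory. Two distinct points $p,q\in M$ determine an \emph{elementary molecule}, of norm one, and a \emph{metric segment}:
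$$
\mol{pq}=\frac{\delta(p)-\delta(q)}{d(p,q)},\qquad
[p,q]=\set{x\in M: d(p,x)+d(x,q)=d(p,q)}.
$$

Aliaga and Guirao asked in \cite{AG} whether the condition $[p,q]=\set{p,q}$ makes $\mol{pq}$ an extreme point of the unit ball $\ball{\lipfree{M}}$, and proved that it does when $M$ is compact. Garc\'ia-Lirola, Petitjean, Proch\'azka and Rueda Zoca \cite{GPPR} treated bounded, uniformly discrete spaces. The general answer is due to Aliaga and Perneck\'a (Theorem 1.1 in \cite{AP}):

\begin{theorem}
\label{tm:main}
Suppose that $M$ is complete. An element $\mu\in\lspan\delta(M)$ is an extreme point of $\ball{\lipfree{M}}$ if and only if there are $p\neq q$ in $M$ with $\mu=\mol{pq}$ and $[p,q]=\set{p,q}$.
\end{theorem}

The difficulty lies in the ``if'' part. The proof in \cite{AP} works with measures on the Stone-\v{C}ech compactification of the set of pairs of distinct points of $M$. The shortest proof we know of is that of Petitjean and Proch\'azka \cite{PP}, published as Theorem 3.2 in \cite{APPP}, which also shows that $\mol{pq}$ is exposed. It expands elements of $\lipfree{M}$ in almost optimal series of molecules and applies estimates for a special function of Ivakhno, Kadets and Werner \cite{IKW}. Both proofs end by invoking the \emph{intersection theorem} (Theorem 3.3 in \cite{AP}). That result rests in turn on the Banach-Dieudonn\'e theorem and on Weaver's description of the weak$^*$ closed ideals of $\Lip_0(M)$ (Corollary 4.2.6 in \cite{Weaver}). Its extensions to unbounded spaces in \cite{APPP} and \cite{AACD} also depend on that description.

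The purpose of this note is to prove Theorem \ref{tm:main} without any of these tools. There are two steps. First, if $\mu\in\lipfree{M}$ does not annihilate a function $f$, then repeated subdivision of $f$ leads to a point $x$ with $f(x)\neq 0$ at which $\mu$ is detected by functions of arbitrarily small support (Lemma \ref{lm:local}). Second, around any $x\notin[p,q]$ there is room to add a small bump to a suitable function norming $\mol{pq}$ without increasing its norm. Hence an element of $\ball{\lipfree{M}}$ that is normed by the same functions cannot be detected at $x$ (Lemma \ref{lm:face}). Exposedness and the intersection theorem follow in a few more lines each, but neither is used for Theorem \ref{tm:main}.

Only the proofs are claimed to be new. In particular, the statement of Lemma \ref{lm:local} can be read off from Propositions 2.6 and 2.7 in \cite{APPP}, where it is a consequence of the intersection theorem. Our subdivision follows the pattern of Goursat's proof of Cauchy's integral theorem. Multiplication by cut-off functions and truncation by maxima and minima are common in this subject, see Section 2 of \cite{APPP}, and neighborhoods of finite sets serve a related purpose in \cite{ANPP}. The idea of testing a convex decomposition of $\mol{pq}$ against its norming functions is taken from \cite{AP}, where it is attributed to de Leeuw \cite{deLeeuw}.

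\section{Preliminaries}

From now on $M$ is complete. We write $B(x,r)$ for the closed ball of center $x$ and radius $r$, $\supp(f)$ for the closure of $\set{x\in M:f(x)\neq 0}$, and $f^+$ for $\max\set{f,0}$. Recall that the maximum and the minimum of two $L$-Lipschitz functions are $L$-Lipschitz, and that bounded Lipschitz functions satisfy
$$
\lipnorm{fg}\leq\lipnorm{f}\norm{g}_\infty+\lipnorm{g}\norm{f}_\infty .
$$

For $A\subset M$ we put $\lipfree{A}=\cl{\lspan}\,\delta(A)\subset\lipfree{M}$. Each $\mu\in\lipfree{M}$ is the limit of a sequence in $\lspan\delta(M)$, so it belongs to $\lipfree{A}$ for some countable $A$. If $\mu\in\lipfree{A}$ and $f,f_n\in\Lip_0(M)$, then
\begin{equation}
\label{eq:pointwise}
\sup_n\lipnorm{f_n}<\infty\ \text{ and }\ f_n\to f\text{ pointwise on }A
\quad\Longrightarrow\quad
\duality{\mu,f_n}\to\duality{\mu,f}.
\end{equation}
Indeed, this is obvious for $\mu\in\lspan\delta(A)$, and the uniform bound carries it over to the closure.

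Finally, the choice of base point is immaterial. For $q\in M$, the map $f\mapsto f-f(q)$ is a linear isometry onto the Lipschitz space with base point $q$, and its adjoint identifies the two free spaces and their molecules.

\section{Localization in free spaces}

The following lemma is the only place where completeness is needed.

\begin{lemma}
\label{lm:local}
Let $\mu\in\lipfree{M}$ and $f\in\Lip_0(M)$ satisfy $\duality{\mu,f}\neq 0$. Then there is $x\in M$ with $f(x)\neq 0$ such that every ball $B(x,r)$, $r>0$, contains the support of some $g\in\Lip_0(M)$ with $\duality{\mu,g}\neq 0$.
\end{lemma}

\begin{proof}
Call $g\in\Lip_0(M)$ \emph{active} if it is bounded and $\duality{\mu,g}\neq 0$.

\begin{claim}
If $g$ is active and $r>0$, then there is an active function whose support is contained both in $\supp(g)$ and in some ball of radius $r$.
\end{claim}

To see this, choose $A=\set{x_1,x_2,\ldots}$ with $\mu\in\lipfree{A}$, and define
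$$
\varphi_0=0,\qquad \varphi_n=\max\set{\varphi_{n-1},\,1-d(\cdot,x_n)/r}\quad (n\geq 1).
$$
Each $\varphi_n$ is $(1/r)$-Lipschitz, takes values in $[0,1]$, and equals $1$ at $x_1,\ldots,x_n$. Thus $\lipnorm{g\varphi_n}\leq\lipnorm{g}+\norm{g}_\infty/r$ and $g\varphi_n\to g$ pointwise on $A$. By \eqref{eq:pointwise},
$$
\sum_{n=1}^\infty\duality{\mu,g(\varphi_n-\varphi_{n-1})}=\lim_n\duality{\mu,g\varphi_n}=\duality{\mu,g}\neq 0 .
$$
So $g(\varphi_n-\varphi_{n-1})$ is active for some $n$. Since $\varphi_n=\varphi_{n-1}$ outside $B(x_n,r)$, the Claim follows.

Replacing $f$ with $f^+$ or $(-f)^+$, we may assume that $f\geq 0$. The functions $\min\set{(f-1/n)^+,n}$ have norm at most $\lipnorm{f}$ and converge pointwise to $f$, so by \eqref{eq:pointwise} one of them is active. Call it $g_0$, and note that $f>0$ on $\supp(g_0)$. Repeated use of the Claim gives active functions $g_1,g_2,\ldots$ such that
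$$
\supp(g_0)\supset\supp(g_1)\supset\supp(g_2)\supset\cdots
$$
and the diameters of these nonempty closed sets tend to $0$. By Cantor's intersection theorem they have a common point $x$. Then $f(x)>0$, and every ball $B(x,r)$ contains $\supp(g_k)$ for large $k$.
\end{proof}

Although we shall not need it, the intersection theorem is now immediate, in the general form given in Theorem 2.1 in \cite{APPP}.

\begin{corollary}
\label{cr:intersection}
If $K$ is the intersection of a family $(K_i)_{i\in I}$ of closed subsets of $M$, then $\bigcap_{i\in I}\lipfree{K_i}=\lipfree{K}$.
\end{corollary}

\begin{proof}
Only the inclusion $\subset$ requires proof. Suppose that $\mu$ lies in every $\lipfree{K_i}$ but not in $\lipfree{K}$. By the Hahn-Banach theorem, $\duality{\mu,f}\neq 0$ for some $f\in\Lip_0(M)$ that vanishes on $K$. The point $x$ given by Lemma \ref{lm:local} is not in $K$, so some ball $B(x,r)$ misses some $K_i$. As $\mu\in\lipfree{K_i}$, it annihilates every function in $\Lip_0(M)$ supported in that ball, a contradiction.
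\end{proof}

\section{Extreme molecules}

Fix $p\neq q$ in $M$ and make $q$ the base point. Consider the $1$-Lipschitz functions
$$
a=d(\cdot,q)\qquad\text{and}\qquad b=d(p,q)-d(\cdot,p).
$$
By the triangle inequality $b\leq a$, with equality exactly on $[p,q]$. For a $1$-Lipschitz function $h\colon M\to\mathbb{R}$, possibly constant, let
$$
T(h)=\max\set{b,\min\set{h,a}}.
$$
This function is $1$-Lipschitz and lies between $b$ and $a$, so it takes the value $0$ at $q$ and the value $d(p,q)$ at $p$. That is,
\begin{equation}
\label{eq:norming}
T(h)\in\ball{\Lip_0(M)}\qquad\text{and}\qquad\duality{\mol{pq},T(h)}=1 .
\end{equation}

\begin{lemma}
\label{lm:face}
Assume that $[p,q]=\set{p,q}$. If $\mu\in\ball{\lipfree{M}}$ and $\duality{\mu,T(c)}=1$ for every rational constant $c$, then $\mu=\mol{pq}$.
\end{lemma}

\begin{proof}
Suppose that $\duality{\mu,f}\neq 0$ for some $f\in\Lip_0(M)$ with $f(p)=0$, and let $x$ be given by Lemma \ref{lm:local}. Then $x\neq p,q$, so $b(x)<a(x)$. Choose a rational $c$ strictly between these two values, and then $r>0$ so small that
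$$
b\leq c-r\quad\text{and}\quad c+r\leq a\qquad\text{on }B(x,r).
$$
Take $g\in\Lip_0(M)$ supported in $B(x,r)$ with $\duality{\mu,g}\neq 0$. After multiplying $g$ by a nonzero scalar, we have $\lipnorm{g}\leq 1$, $\abs{g}\leq r$ and $\duality{\mu,g}>0$. Now
$$
T(c+g)=T(c)+g,
$$
because both sides equal $c+g$ on $B(x,r)$ and $T(c)$ elsewhere. By \eqref{eq:norming},
$$
1\geq\duality{\mu,T(c+g)}=1+\duality{\mu,g}>1,
$$
which is absurd.

So $\mu$ vanishes on the kernel of $\mol{pq}=\delta(p)/d(p,q)$ and is therefore a multiple of $\mol{pq}$. Both take the value $1$ at $T(0)$, hence they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Let $[p,q]=\set{p,q}$, take $q$ as the base point, and suppose that $\mol{pq}=\frac12(\mu+\mu')$ with $\mu,\mu'\in\ball{\lipfree{M}}$. By \eqref{eq:norming}, for each constant $c$ the numbers $\duality{\mu,T(c)}$ and $\duality{\mu',T(c)}$ are at most $1$ and have average $1$, so both equal $1$. Lemma \ref{lm:face} gives $\mu=\mu'=\mol{pq}$. Thus $\mol{pq}$ is extreme.

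The converse is standard, and we include the argument to keep the proof self-contained. Let $\mu$ be an extreme point of $\ball{\lipfree{M}}$ lying in $\lspan\delta(K)$, where $K$ is finite and contains $0$ and at least one other point. Let $C$ be the convex hull of $\set{\mol{xy}:x\neq y\in K}$, a compact symmetric subset of $\ball{\lipfree{M}}$. If $\mu\notin C$, then some linear functional $\Lambda$ on the finite-dimensional space $\lspan\delta(K)$ satisfies $\Lambda\leq 1$ on $C$ and $\Lambda(\mu)>1$. The function $\Lambda\circ\delta$ is then $1$-Lipschitz on $K$, and McShane's formula
$$
f=\min_{y\in K}\big(\Lambda(\delta(y))+d(\cdot,y)\big)
$$
extends it to $f\in\ball{\Lip_0(M)}$ with $\duality{\mu,f}=\Lambda(\mu)>1$, which is impossible. So $\mu\in C$ and, being extreme, $\mu$ is one of the molecules $\mol{pq}$. If there were $x\in[p,q]\setminus\set{p,q}$, then
$$
\mol{pq}=\frac{d(p,x)}{d(p,q)}\,\mol{px}+\frac{d(x,q)}{d(p,q)}\,\mol{xq}
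$$
would be a convex combination with positive weights, forcing $\mol{px}=\mol{pq}$. But the function $d(\cdot,\set{p,q})-d(0,\set{p,q})$ is annihilated by $\mol{pq}$ and not by $\mol{px}$. Hence $[p,q]=\set{p,q}$.
\end{proof}

Since Lemma \ref{lm:face} involves only countably many functions, it also gives the strengthening obtained in \cite{PP,APPP}.

\begin{corollary}
\label{cr:exposed}
If $p\neq q$ and $[p,q]=\set{p,q}$, then $\mol{pq}$ is an exposed point of $\ball{\lipfree{M}}$.
\end{corollary}

\begin{proof}
Enumerate the rationals as $c_1,c_2,\ldots$ and let $f=\sum_{n=1}^\infty 2^{-n}T(c_n)$. By \eqref{eq:norming}, $\lipnorm{f}\leq 1$ and $\duality{\mol{pq},f}=1$. If $\mu\in\ball{\lipfree{M}}$ and $\duality{\mu,f}=1$, then $\duality{\mu,T(c_n)}=1$ for every $n$, so $\mu=\mol{pq}$ by Lemma \ref{lm:face}.
\end{proof}

\section{Open questions}

The questions raised at the end of \cite{AP} have since been answered. In particular, Aliaga, Perneck\'a and Smith proved that every extreme point of $\ball{\lipfree{M}}$ is finitely supported (Theorem 3.1 in \cite{APS}). Their argument uses Smith's Choquet theory for free spaces \cite{Smith} to reduce the problem to the compact case settled in \cite{Aliaga}, and it relies on Theorem \ref{tm:main} to decide which molecules are extreme. Our method starts from a given molecule and its explicit norming functions, so it does not recover that result.

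\begin{question}
Is there a comparably elementary proof, without representing measures, that every extreme point of $\ball{\lipfree{M}}$ is finitely supported?
\end{question}

\end{document}
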